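\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage{array,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\WED}{\operatorname{WED}}
\newcommand{\gap}{\bot}
\newcommand{\softO}{\widetilde O}
\newcommand{\lce}{\operatorname{LCE}}
\newcommand{\slide}{\operatorname{Slide}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\FAIL}{\mathsf{FAIL}}
\setlist{topsep=4pt,itemsep=3pt}
\title{Bounded Metric Edit Distance with Unit Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

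\begin{document}
\maketitle

\begin{abstract}
\normalsize
We give a simpler proof of Wang's theorem that weighted edit distance
under an integer metric can be computed, together with an optimal
alignment, in deterministic $O(n+k^2)$ time. Here the two strings have
$n$ symbols in total and $k$ is a threshold on the distance. We stretch
each symbol to twice its gap cost and obtain a grid in which every edge
costs zero or one. A counting identity shows that the distance across
this grid is twice the edit distance. Myers's greedy recurrence then
finds it, with one longest common extension query per entry and without
building the grid. The proof uses no exchange argument on alignments.
If only the distance is wanted, the algorithm needs just $O(n+k)$ space.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The edit distance of two strings measures how cheaply one can be turned
into the other by inserting, deleting, and substituting symbols. Suppose
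that the strings have total length $n$ and that we need the distance only
when it is at most $k$. For unit costs, $O(n+k^2)$ time
suffices~\cite{Ukk85,Mye86,LV88}. One records how far each diagonal of
the edit grid can be reached at each cost, and crosses each run of
matches with a single longest common extension query.

When costs depend on the symbols, being farther along a diagonal may be a
disadvantage~\cite{DGHKS23}. Wang~\cite{Wan26} recently showed that the
$O(n+k^2)$ bound nevertheless holds for every integer metric. Wang's
algorithm groups vertices by the difference between the total gap costs
of their two prefixes. Its proof bounds this difference along a path,
reroutes an optimal alignment to show that removing prefixes of equal
total gap cost never increases the distance, and derives dominance and
cancellation rules. These rules keep an optimal completion alive as the
frontier is pruned.

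We change the grid and keep the classical algorithm. A symbol $a$ with
gap cost $g(a)$ becomes a block of $2g(a)$ units, and discarding a unit
costs one. Two blocks may also be finished together for free once they
have the same number of units left, provided that this number is at most
$g(a)+g(b)-w(a,b)$, where $w(a,b)$ is the cost of substituting one symbol
for the other. Thus deleting $a$ costs $2g(a)$, and the cheapest way to
pair $a$ with $b$ costs $2w(a,b)$. The weights now only determine where
the free diagonal moves are, and Myers's induction~\cite{Mye86} does not
depend on their location.

It matters that the free moves sit at the \emph{ends} of the blocks. Each
free move then exhausts both symbols, so the free moves of any path form
an alignment. Each is also followed by two whole blocks, and two whole
blocks admit a free move only if their symbols are equal. So a run of
free moves is still a longest common extension.

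\subsection{Our results}\label{sec:results}

The input consists of strings $X$ and $Y$ over an alphabet $\Sigma$, with
$n=|X|+|Y|$, and an integer-valued metric $w$ on $\Sigma\cup\{\gap\}$,
where $\gap$ stands for a gap. A substitution between $a$ and $b$ has
cost $w(a,b)$, and an insertion or deletion of $a$ has cost
$g(a)=w(a,\gap)\ge1$. We write $\WED_w(X,Y)$ for the least cost of
editing $X$ into $Y$. The model is that of~\cite{Wan26}. Symbols are
integers of size polynomial in $n$, and a query to $w$ or an arithmetic
operation on its values takes constant time.

\begin{theorem}[{\cite[Theorem~1.1]{Wan26}}]\label{thm:integer}
Given $X$, $Y$, an integer metric $w$, and an integer $k\ge1$, one can
decide deterministically whether $\WED_w(X,Y)\le k$ and, if so, compute
$\WED_w(X,Y)$ and an optimal alignment, in $O(n+k^2)$ time and space.
\end{theorem}

Neither the alphabet size nor the magnitude of the costs enters the
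bound. Our contribution is the proof, which Table~\ref{tab:comparison}
compares with Wang's, the only earlier one that we know. It relies on the
two standard facts stated in Section~\ref{sec:preliminaries} and on no
lemma of~\cite{Wan26}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.27\linewidth}
 >{\raggedright\arraybackslash}p{0.34\linewidth}
 >{\raggedright\arraybackslash}p{0.31\linewidth}@{}}
\toprule
 & Wang~\cite{Wan26} & This paper\\
\midrule
Paid moves & three kinds, of arbitrary cost & two kinds, of cost one\\
Main step & rerouting an optimal alignment & counting the steps of a path\\
Pruning justified by & potential bound, prefix removal, dominance,
 cancellation & monotonicity of sliding\\
Space for the distance & $O(n+k^2)$ & $O(n+k)$\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:integer}.}
\label{tab:comparison}
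\end{table}

\begin{remark}
Our algorithm makes $O(k^2)$ queries to $w$. The approximation scheme for
real metrics in~\cite[Theorem~1.2]{Wan26} uses the exact algorithm only
through Theorem~\ref{thm:integer} and this query bound, so it can call
ours instead. We do not revisit that scheme or its refinement for integer
gap costs.
\end{remark}

\subsection{Related work}\label{sec:related}

For costs that are at least one but need not form a metric, Das, Gilbert,
Hajiaghayi, Kociumaka, and Saha~\cite{DGHKS23} achieve $O(n+k^5)$ time,
and Cassis, Kociumaka, and Wellnitz~\cite{CKW23} achieve
$\softO(n+\sqrt{nk^3})$ time. For integer costs up to $W$, Gorbachev and
Kociumaka~\cite{GK25} achieve $\softO(n+\min\{W,\sqrt k\}\,k^2)$ time.
Here $\softO$ hides polylogarithmic factors.

Replacing weights by blocks is an old idea. Tiskin's
blow-up~\cite[Chapter~6]{Tis07} turns alignment with uniform rational
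costs into a longest common subsequence problem, and
Kuszmaul~\cite[Appendix~C]{Kus19} gives a reduction of this kind for unit
costs. Abboud, Backurs, and Vassilevska
Williams~\cite[Section~3.1]{ABV15} repeat each symbol according to its
weight when only equal symbols may be paired. Kao, Lam, Sung, and
Ting~\cite{KLST01} similarly unfold a weighted bipartite matching problem
into an unweighted one. Our grid is a blow-up that accommodates an
arbitrary integer metric. Its free moves are specified by a rule and need
not come from equality of letters in two longer strings.

Mader, Tavasoli, and Wang~\cite{MTW26} and Das, Kipouridis, and
Kociumaka~\cite{DKK26} measure prefixes by their total gap cost in
approximation algorithms. Indexing an exact frontier by the difference of
these measures is Wang's idea~\cite{Wan26}. At the corners of our cells,
the diagonal index is twice that difference. The recurrence of
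Section~\ref{sec:frontier} and its inductive proof are due to
Myers~\cite{Mye86}, and we include the proof for completeness.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Strings and alignments.}
Put $m=|X|$, $r=|Y|$, and $D=\WED_w(X,Y)$. Positions start at zero. An
\emph{alignment} $A$ is a sequence of pairs $(i,j)$, with $0\le i<m$ and
$0\le j<r$, that increases strictly in both coordinates. Its cost is the
sum of $w(X[i],Y[j])$ over its pairs plus the gap costs of all unpaired
symbols. For a metric $w$, the least cost of an alignment is
$D$~\cite{WF74,Sel74}. The pairs determine a corresponding list of edits,
or a path in the edit grid, in $O(n)$ time.

\paragraph{Savings.}
Let $G$ be the total gap cost of all symbols of $X$ and $Y$. Pairing $a$
with $b$, rather than leaving both unpaired, \emph{saves}
$\sigma(a,b)=g(a)+g(b)-w(a,b)$. This gives the usual conversion between
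distance and similarity,
\begin{equation}\label{eq:savings}
 \cost(A)=G-\sum_{(i,j)\in A}\sigma(X[i],Y[j]).
\end{equation}
The triangle inequality gives $|g(a)-g(b)|\le w(a,b)\le g(a)+g(b)$, that
is,
\begin{equation}\label{eq:fits}
 0\le\sigma(a,b)\le2\min\{g(a),g(b)\}.
\end{equation}

\paragraph{Longest common extensions.}
For $0\le i\le m$ and $0\le j\le r$, let $\lce(i,j)$ be the number of
leading symbols on which the suffixes of $X$ and $Y$ starting at $i$ and
$j$ agree. Over a polynomially bounded integer alphabet, deterministic
preprocessing in $O(n)$ time and space allows any such value to be found
in constant time~\cite{KSB06,KLAAP01,BF00}.

\section{The stretched grid}\label{sec:grid}

For $0\le i\le m$ and $0\le j\le r$, define
\[
 P_i=2\sum_{h<i}g(X[h]),\qquad Q_j=2\sum_{h<j}g(Y[h]),
\]
and put $P_{m+1}=Q_{r+1}=\infty$. Note that $P_m+Q_r=2G$. The vertices of
the \emph{stretched grid} are all pairs $(p,q)$ of nonnegative integers.
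They are partitioned into \emph{cells}, where cell $(i,j)$ is
$[P_i,P_{i+1})\times[Q_j,Q_{j+1})$. Cell $(m,r)$ is the \emph{final
cell}. There are two types of edges.
\begin{itemize}
\item From every vertex $(p,q)$, a horizontal \emph{step} to $(p+1,q)$
and a vertical step to $(p,q+1)$. Each costs one.
\item For all $i<m$ and $j<r$ and every integer
$1\le x\le\sigma(X[i],Y[j])$, a \emph{jump} of length $x$,
\[
 (P_{i+1}-x,\;Q_{j+1}-x)\longrightarrow(P_{i+1},\;Q_{j+1}).
\]
It costs zero. By~\eqref{eq:fits}, it starts in cell $(i,j)$.
\end{itemize}
Each vertex starts at most one jump, and we call it \emph{free} if it
starts one. Figure~\ref{fig:grid} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
 \draw[gray!40] (0,0) grid (6,4);
 \draw[line width=5pt,blue!22] (0,0)--(3,0)--(3,1)--(6,4);
 \draw[thick] (0,0) rectangle (6,4);
 \draw[thick] (4,0)--(4,4) (0,2)--(6,2);
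 \draw[-latex,thick] (3,1)--(4,2);
 \draw[-latex,thick] (5,1)--(6,2);
 \draw[-latex,thick] (5,3)--(6,4);
 \draw[-latex,thick] (4,2) to[bend left=22] (6,4);
 \fill (3,1) circle (2.5pt);
 \fill (5,1) circle (2.5pt);
 \fill (4,2) circle (2.5pt);
 \fill (5,3) circle (2.5pt);
 \node at (2,-0.45) {$a$};
 \node at (5,-0.45) {$b$};
 \node at (-0.45,1) {$c$};
 \node at (-0.45,3) {$b$};
\end{tikzpicture}
\caption{Jumps and free vertices for $X=ab$ and $Y=cb$, with $g(a)=2$,
$g(b)=g(c)=1$, $w(a,b)=3$, $w(a,c)=2$, and $w(b,c)=1$. The shaded path
takes four steps, and $D=2$.}
\label{fig:grid}
\end{figure}

\begin{lemma}\label{lem:distance}
A cheapest path from $(0,0)$ to the final cell has cost $2D$. The cells
in which its jumps start form an optimal alignment.
\end{lemma}
\begin{proof}
Take any path from $(0,0)$ to a vertex $(p,q)$ of the final cell, and let
$A$ list the cells in which its jumps start. A jump from cell $(i,j)$
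lands in cell $(i+1,j+1)$, and coordinates never decrease, so $A$ is an
alignment. A step adds $1$ to the sum of the coordinates, and a jump of
length $x$ adds $2x$. If the jumps have total length $L$, then
by~\eqref{eq:savings} the cost of the path is
\begin{equation}\label{eq:count}
 p+q-2L\;\ge\;2G-2\sum_{(i,j)\in A}\sigma(X[i],Y[j])
 \;=\;2\cost(A)\;\ge\;2D.
\end{equation}

Conversely, take an optimal alignment and drop the pairs that save
nothing. For each remaining pair $(i,j)$, choose the jump of length
$\sigma(X[i],Y[j])$ from cell $(i,j)$. Each chosen jump starts,
coordinatewise, no earlier than the previous one ends. Steps therefore
join them into a path from $(0,0)$ to $(P_m,Q_r)$, and this path makes
\eqref{eq:count} tight. So the least cost is $2D$, and for any path of
this cost, \eqref{eq:count} forces $\cost(A)=D$.
\end{proof}

A \emph{diagonal} is a set of vertices with the same value of $p-q$,
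ordered by $p$. Let $\slide(v)$ be the vertex reached from $v$ by jumping
for as long as possible. It lies on the diagonal of $v$, and it equals
$v$ if $v$ is not free.

\begin{lemma}\label{lem:slide}
Sliding has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u\le v$ on one diagonal, then $\slide(u)\le\slide(v)$.
\item Let $v$ be a free vertex in cell $(i,j)$, and let
$\ell=\lce(i+1,j+1)$. The slide from $v$ jumps from the cells
$(i,j),\ldots,(i+\ell,j+\ell)$ and ends at
$(P_{i+\ell+1},Q_{j+\ell+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The vertices that a jump passes over start the shorter jumps of the
same cell, so they are free. Hence $\slide(v)$ is the first vertex at or
after $v$ on its diagonal that is not free. This vertex is monotone
in~$v$.

(b) The first jump ends at $(P_{i+1},Q_{j+1})$. A corner
$(P_{i'},Q_{j'})$ is free exactly when the symbols $a=X[i']$ and
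$b=Y[j']$ exist and satisfy $2g(a)=2g(b)\le g(a)+g(b)-w(a,b)$. This says
that $g(a)=g(b)$ and $w(a,b)=0$, or equivalently that $a=b$. So the slide
continues from corner to corner for exactly $\ell$ more jumps.
\end{proof}

\section{The unit-cost frontier}\label{sec:frontier}

An \emph{$(s,t)$-path} starts at $(0,0)$ and consists of $s$ horizontal
steps, $t$ vertical steps, and any number of jumps. It has cost $s+t$ and
ends on the diagonal $p-q=s-t$. Define $F[0,0]=\slide(0,0)$ and, for
$s,t\ge0$ with $s+t>0$,
\begin{equation}\label{eq:recurrence}
 F[s,t]=\slide\bigl(\max\{F[s-1,t]+(1,0),\;F[s,t-1]+(0,1)\}\bigr).
\end{equation}
A term with a negative index is omitted, and the maximum is taken along
the diagonal $s-t$.

\begin{lemma}\label{lem:farthest}
The vertex $F[s,t]$ is the farthest endpoint of an $(s,t)$-path.
\end{lemma}
\begin{proof}
We use induction on $s+t$. The claim for $s=t=0$ is the definition of
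$\slide$. For $s+t>0$, let $v$ be the maximum in~\eqref{eq:recurrence}.
The recurrence extends an earlier path by one step and a slide, so some
$(s,t)$-path ends at $F[s,t]$. Now take any $(s,t)$-path, and let $u$ be
the vertex just after its last step. The part before that step is an
$(s-1,t)$-path or an $(s,t-1)$-path, so $u\le v$ by induction. Only jumps
follow $u$, so the path ends at or before $\slide(u)$, and
$\slide(u)\le\slide(v)=F[s,t]$ by Lemma~\ref{lem:slide}(a).
\end{proof}

Algorithm~\ref{alg:frontier} evaluates the recurrence in order of cost.
It stores a vertex $(p,q)$ of cell $(i,j)$ as $(i,\alpha,j,\beta)$, where
$\alpha=p-P_i$ and $\beta=q-Q_j$. In this form, the condition in
\textsc{Slide} is the definition of a free vertex, and the value returned
is given by Lemma~\ref{lem:slide}(b).

\begin{algorithm}[ht]
\caption{Myers's recurrence on the stretched grid}\label{alg:frontier}
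\begin{algorithmic}[1]
\Function{Slide}{$i,\alpha,j,\beta$}
  \If{$i<m$ and $j<r$ and
      $2g(X[i])-\alpha=2g(Y[j])-\beta\le\sigma(X[i],Y[j])$}
    \State $\ell\gets\lce(i+1,j+1)$
    \State \Return $(i+\ell+1,\,0,\,j+\ell+1,\,0)$
  \EndIf
  \State \Return $(i,\alpha,j,\beta)$
\EndFunction
\Function{Distance}{$k$}
  \For{$c=0,1,\ldots,2k$}
    \For{$s=0,1,\ldots,c$}
      \State Compute $F[s,c-s]$ from its definition
      \If{$F[s,c-s]$ lies in cell $(m,r)$}
        \State \Return $c/2$ and the alignment traced back from
               $F[s,c-s]$
      \EndIf
    \EndFor
  \EndFor
  \State \Return $\FAIL$
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Correctness and running time}\label{sec:correctness}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
\emph{Correctness.} A diagonal that enters the final cell never leaves
it. By Lemma~\ref{lem:farthest}, $F[s,t]$ therefore lies in the final
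cell if and only if some $(s,t)$-path ends there. By
Lemma~\ref{lem:distance}, the least $s+t$ for which this happens is $2D$.
So Algorithm~\ref{alg:frontier} returns $D$ if $D\le k$, and $\FAIL$
otherwise.

\emph{Traceback.} Following the maxima in~\eqref{eq:recurrence} back to
$F[0,0]$ recovers a cheapest path as $2D$ steps and $2D+1$ slides.
Lemma~\ref{lem:slide}(b) lists the cells from which each slide jumps. By
Lemma~\ref{lem:distance}, these cells form an optimal alignment. There
are at most $n$ of them, so the traceback takes $O(n+k)$ time.

\emph{Running time.} A horizontal step increments $\alpha$, and then
replaces $(i,\alpha)$ by $(i+1,0)$ if $i<m$ and $\alpha=2g(X[i])$. A
vertical step is symmetric. Two vertices on a diagonal are ordered
lexicographically by $(i,\alpha)$. A slide uses at most one LCE query.
Thus each of the $O(k^2)$ entries takes constant time and $O(1)$ queries
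to $w$, and the numbers $P_i$ and $Q_j$ are never computed. With the LCE
preprocessing, the time and space are $O(n+k^2)$.
\end{proof}

The entries of cost $c$ depend only on those of cost $c-1$. If no
alignment is requested, keeping these two layers reduces the space to
$O(n+k)$.

\begingroup
\small
\raggedright
\begin{thebibliography}{DGH$^+$23}

\bibitem[ABV15]{ABV15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
Quadratic-time hardness of LCS and other sequence similarity measures.
arXiv:1501.07053, 2015.

\bibitem[BF00]{BF00}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited. In \emph{LATIN}, 2000.

\bibitem[CKW23]{CKW23}
A.~Cassis, T.~Kociumaka, and P.~Wellnitz.
Optimal algorithms for bounded weighted edit distance.
In \emph{FOCS}, 2023. arXiv:2305.06659.

\bibitem[DGH$^+$23]{DGHKS23}
D.~Das, J.~Gilbert, M.~Hajiaghayi, T.~Kociumaka, and B.~Saha.
Weighted edit distance computation: Strings, trees, and Dyck.
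In \emph{STOC}, 2023.

\bibitem[DKK26]{DKK26}
D.~Das, E.~Kipouridis, and T.~Kociumaka.
Metric weighted edit distance: $(3+\varepsilon)$-approximation in
$\widetilde O_\varepsilon(N^{1.6})$ time. arXiv:2609.20796, 2026.

\bibitem[GK25]{GK25}
E.~Gorbachev and T.~Kociumaka.
Bounded edit distance: Optimal static and dynamic algorithms for small
integer weights. In \emph{STOC}, 2025. arXiv:2404.06401.

\bibitem[KLA$^+$01]{KLAAP01}
T.~Kasai, G.~Lee, H.~Arimura, S.~Arikawa, and K.~Park.
Linear-time longest-common-prefix computation in suffix arrays and its
applications. In \emph{CPM}, 2001.

\bibitem[KLST01]{KLST01}
M.-Y. Kao, T.-W. Lam, W.-K. Sung, and H.-F. Ting.
A decomposition theorem for maximum weight bipartite matchings.
\emph{SIAM J. Comput.}, 31(1):18--26, 2001.

\bibitem[KSB06]{KSB06}
J.~K\"arkk\"ainen, P.~Sanders, and S.~Burkhardt.
Linear work suffix array construction.
\emph{J. ACM}, 53(6):918--936, 2006.

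\bibitem[Kus19]{Kus19}
W.~Kuszmaul.
Dynamic time warping in strongly subquadratic time: Algorithms for the
low-distance regime and approximate evaluation. arXiv:1904.09690, 2019.

\bibitem[LV88]{LV88}
G.~M. Landau and U.~Vishkin.
Fast string matching with $k$ differences.
\emph{J. Comput. Syst. Sci.}, 37(1):63--78, 1988.

\bibitem[MTW26]{MTW26}
E.~Mader, B.~Tavasoli, and J.~Wang.
A strongly subquadratic $(3+\varepsilon)$-approximation for weighted edit
distance over arbitrary metrics. arXiv:2609.14873, 2026.

\bibitem[Mye86]{Mye86}
E.~W. Myers.
An $O(ND)$ difference algorithm and its variations.
\emph{Algorithmica}, 1:251--266, 1986.

\bibitem[Sel74]{Sel74}
P.~H. Sellers.
On the theory and computation of evolutionary distances.
\emph{SIAM J. Appl. Math.}, 26(4):787--793, 1974.

\bibitem[Tis07]{Tis07}
A.~Tiskin.
Semi-local string comparison: Algorithmic techniques and applications.
arXiv:0707.3619, 2007, revised version.

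\bibitem[Ukk85]{Ukk85}
E.~Ukkonen.
Algorithms for approximate string matching.
\emph{Information and Control}, 64:100--118, 1985.

\bibitem[Wan26]{Wan26}
J.~Wang.
Bounded weighted edit distance with metric costs.
arXiv:2611.13984, 2026.

\bibitem[WF74]{WF74}
R.~A. Wagner and M.~J. Fischer.
The string-to-string correction problem.
\emph{J. ACM}, 21(1):168--173, 1974.

\end{thebibliography}
\endgroup

\end{document}
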